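\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\bdry}{\ensuremath{\partial}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Z}{\mathbb{Z}}

\title{Zero-Surgery \\and\\ Alternating Knots of Genus One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabai showed that the unknot, the trefoils, and the figure eight knot are each determined by their $0$--surgery. Baldwin and Sivek showed the same for the genus one knots whose knot Floer homology has rank two in the top grading. In this note we prove it for every pretzel knot $P(p,q,r)$ with $p,q,r$ odd, hence for every alternating knot of genus one, and also for every untwisted Whitehead double.
\end{abstract}
\maketitle

Draw a theta graph with edges $e_1,e_2,e_3$ on a $2$--sphere in $S^3$ and thicken it within that sphere. Give its three bands $p$, $q$, and $r$ right-handed half twists, where $p,q,r$ are odd integers. The result is a once-punctured torus $F(p,q,r)$ whose boundary is the pretzel knot $P(p,q,r)$. The order of the three parameters is immaterial. Let $x_i$ be the cycle of the graph that omits $e_i$. The surface gives $x_1,x_2,x_3$ the framings
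\[ s_1=\tfrac12(q+r),\qquad s_2=\tfrac12(p+r),\qquad s_3=\tfrac12(p+q). \]
Tying a knot $C$ in the edge $e_3$ while keeping these framings gives a surface $F(p,q,r;C)$. When $p=q=\pm1$, its boundary is the $s_1$--twisted Whitehead double of $C$, with one clasp or the other. The knots $P(p,q,r)$ include the twist knots and, by \cite{stoimenow}, all alternating knots of genus one.

Say that {\em $0$ characterizes} a knot $J$ if every knot $J'$ with an orientation preserving homeomorphism $S^3_0(J)\cong S^3_0(J')$ is isotopic to $J$ as an unoriented knot. This can fail \cite{brakes}. Osoinach shows it fails already for an alternating knot of genus two, the sum of two figure eight knots \cite{osoinach}. Such failures are the raw material of Piccirillo's proof that the Conway knot is not slice \cite{piccirillo} and of the search for exotic $4$--manifolds in \cite{mp}. On the other hand, Gabai shows that $0$ characterizes the unknot and the fibered knots of genus one \cite{gabai3}. Baldwin and Sivek add the genus one knots whose knot Floer homology has rank two in the top Alexander grading, among them $5_2$ and the knots $P(-3,3,2n+1)$ \cite{bs}. Their proof relies on their classification of these knots. To our knowledge the question has remained open for the other alternating knots of genus one, beginning with $7_2$ and $7_4$. Here we answer it for all of them.

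\begin{thm}
The slope $0$ characterizes
\begin{enumerate}
\item every pretzel knot $P(p,q,r)$ with $p,q,r$ odd, and hence every alternating knot of genus one;
\item every $t$--twisted Whitehead double of a nontrivial knot $C$, except possibly when $C$ is a cable or torus knot and $t$ is the slope of its cabling annulus.
\end{enumerate}
\end{thm}

A cabling slope is never $0$, so all untwisted doubles are covered. These and $P(-3,5,7)$ give examples with trivial Alexander polynomial.

The idea comes from Baker's note \cite{baker}. Surgery on a curve in a genus one Seifert surface, with the surface framing, turns that surface into a disk. Baker combines this with surgery on the boundary knot to change the ambient manifold while keeping the surgery on the curve. We use it to recover the surgery on each curve from the $0$--surgery on the boundary (Lemma~\ref{lem:curves}). Lemma~\ref{lem:disk} adapts an argument of Scharlemann and Thompson \cite{st}; compare also \cite{hs}. Lemma~\ref{lem:pretzel} is an outermost arc argument of the kind used in \cite{kobayashi}. Sekino has studied the tori in $0$--surgeries on pretzel knots by other means \cite{sekino}, but we prove what we need directly.

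We rely on the following four results.
\begin{itemize}
\item[(G)] The genus of a knot $J$ is the least genus of a closed orientable nonseparating surface in $S^3_0(J)$, and $S^3_0(J)$ is irreducible if $J$ is nontrivial \cite[Corollary 8.3]{gabai3}.
\item[(N)] Let $N$ be a Haken manifold bounded by tori, and let $S$ be a Thurston norm minimizing surface that misses one boundary torus. Then $S$ remains norm minimizing in all but at most one Dehn filling of that torus \cite[Corollary 2.4]{gabai2}.
\item[(U)] If $S^3_s(K)$ is orientation preservingly homeomorphic to $s$--surgery on the unknot, then $K$ is the unknot \cite[Theorem 1.1]{kmos}.
\item[(B)] In the exterior of a two-bridge knot, a connected orientable essential surface with an odd number of boundary components has just one, and is isotopic to a plumbing of unknotted annuli \cite[Theorem 1 and Proposition 1]{ht}.
\end{itemize}

\smallskip
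Let $F$ be a genus one Seifert surface for a nontrivial knot $J$. It caps off to a torus $\widehat F$ in $Z=S^3_0(J)$. Let $X$ be the exterior in $S^3$ of $F\times[-1,1]$, and let $Q$ be $Z$ cut open along $\widehat F$. Then $Q=X\cup H$, where $H=D^2\times[-1,1]$ is a $2$--handle attached along $\bdry F\times[-1,1]$. The boundary of $Q$ consists of two tori $T^\pm\supset F\times\{\pm1\}$. By (G), nonseparating tori in $Z$ are incompressible, so $Q$ is irreducible with incompressible boundary. Since $H_2(X;\Z/2)=0$, the group $H_2(Q;\Z/2)$ is generated by $T^+$. Hence every closed surface in $Q$ separates.

A nonseparating simple closed curve $c\subset F$ has pushoffs $c^\pm\subset T^\pm$. Up to isotopy, these curves correspond to the slopes on $\widehat F$. Linking number with $c$ defines a class $\zeta_c\in H^1(X)=H^1(Q)$, and the surface framing of $c$ is $\zeta_c(c^+)=\zeta_c(c^-)$. By a {\em rectangle} in $H$ we mean the product of a properly embedded arc in $D^2$ with a subinterval of $[-1,1]$. Primes denote the same objects for a second knot $J'$ and surface $F'$.

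\begin{lem}\label{lem:curves}
Let $h\colon Z\to Z'$ be an orientation preserving homeomorphism with $h(\widehat F)=\widehat F'$, and orient $F'$ so that $h(T^\pm)=T'^\pm$. For $c\subset F$ let $c'\subset F'$ be the curve of slope $h(c)$. Then $h^*\zeta_{c'}=\zeta_c$, so $h$ preserves the Seifert form. In particular $c$ and $c'$ have the same framing $s$. Moreover, $h|_Q$ extends to an orientation preserving homeomorphism $S^3_s(c)\to S^3_s(c')$.
\end{lem}

\begin{proof}
By Alexander duality, $c\mapsto\zeta_c$ extends to an isomorphism $H_1(F)\to H^1(Q)$. For all $b\in H_1(F)$ we have $\zeta_c(b^+)-\zeta_c(b^-)=\pm\, b\cdot c$, where the sign depends only on conventions. The intersection form is nondegenerate, so this equation determines $\zeta_c$. As $h$ preserves the intersection form, $h^*\zeta_{c'}=\zeta_c$. Therefore $h$ preserves $\lk(b^\pm,c)=\zeta_c(b^\pm)$.

Now do $s$--surgery on $c\times\{0\}$. This turns $F\times\{0\}$ into a disk bounded by $J$, and $X$ together with a neighborhood of this disk is $Q$. What remains of the surgered $F\times[-1,1]$ is two copies of $F\times[0,1]$, each with a $2$--handle attached along $c\times\{0\}$. These are solid tori with meridians $c^+$ and $c^-$. Thus $S^3_s(c)$ is the Dehn filling of $Q$ along $c^+$ and $c^-$. The same holds for $c'$, so $h|_Q$ extends.
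\end{proof}

\begin{lem}\label{lem:disk}
Let $\Gamma$ be a theta graph spine of $F$, and let $x$ be an unknotted cycle of $\Gamma$ with framing $s\neq0$. If the Thurston norm of $\zeta_x$ on $Q$ is at most $|s|-1$, then $x$ bounds a disk whose interior misses $\Gamma$.
\end{lem}

\begin{proof}
Let $e$ be the edge of $\Gamma$ not in $x$, and let $\alpha\subset F$ be a cocore of its band. Then $m=\bdry(\alpha\times[-1,1])\subset\bdry X$ is a meridian of $e$. Push $m$ into the interior of $X$ to get a knot $L$, and let $N$ be the exterior of $L$ in $Q$. Since $L$ links each of the other two cycles of $\Gamma$ once, it is not null-homologous in $Q$. Hence $N$ is irreducible. Linking number with $x$ defines a class $\zeta\in H^1(N)$ that vanishes on the torus $\bdry\nu(L)$. So $\zeta$ extends over every Dehn filling of this torus, and its extension to $Q$ is $\zeta_x$.

Take the annulus between $L$ and $m$, and add a rectangle in $H$ joining the two arcs $\bdry\alpha\times[-1,1]$. This gives a pair of pants $\Pi\subset N$ bounded by a longitude $\lambda$ of $L$ and curves of slopes $x^+$ and $x^-$. Cutting $N$ along $\Pi$ digs a groove in $X$ along $m$ and splits $H$ into two balls, each attached along a disk. The result is therefore $X$ again, and the three tori of $\bdry N$ become annular neighborhoods of $m$, $x^+$, and $x^-$.

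Let $N_0$ be the filling of $N$ along $\lambda$. There $\Pi$ caps off to an annulus. Cutting $N_0$ along this annulus gives $X$ with a $2$--handle attached along $m$. This is the exterior of $x$, a solid torus. Its boundary is divided into four annuli whose cores are parallel to $x^+$ and so wind $|s|$ times around it. Hence $N_0$ is Seifert fibered over an annulus, with one cone point of order $|s|$ and with $x^+$ as a regular fiber. Because $\zeta(x^+)=s\neq0$, the class $\zeta$ is dual to a horizontal surface in $N_0$, of Euler characteristic $|s|(1/|s|-1)=1-|s|$. Thus $\zeta$ has norm at most $|s|-1$ on two different fillings of $N$, namely $N_0$ and $Q$.

Choose an incompressible norm minimizing surface $S\subset N$ dual to $\zeta$, with no sphere or disk components. We may take $S$ to miss $\bdry\nu(L)$ and to meet each of $T^\pm$ in coherently oriented curves. By (N), $S$ is norm minimizing in $N_0$ or in $Q$. Hence $\chi(S)\geq1-|s|$.

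Isotope $S$ so that $\bdry S$ meets each of the curves $\Pi\cap T^\pm$ in $|s|$ points of the same sign, and so that no circle of $S\cap\Pi$ is trivial in $\Pi$. By the signs, $S\cap\Pi$ contains exactly $|s|$ arcs, each running from $T^+$ to $T^-$. Any circles of $S\cap\Pi$ are then parallel to $\lambda$. Cutting $S$ along $\Pi$ gives a surface in $X$ that misses $m$ and has Euler characteristic $\chi(S)+|s|\geq1$. So one of its components is a disk $E$.

Since $L$ is not null-homologous, $\bdry E$ is not a circle of $S\cap\Pi$. Since every component of $\bdry S$ meets $\Pi$, it is not a component of $\bdry S$ either. Hence $\bdry E$ contains an arc of $S\cap\Pi$. It therefore crosses $x^+$, and always in the same direction. So $E$ is a meridian disk of the exterior of $x$ that misses $e$, and it extends radially to the desired disk.
\end{proof}

Suppose now that $F=F(p,q,r;C)$ with $pq>0$, and let $D\subset X$ be the face of the theta graph bounded by $x_3$. Each half twist in the first two bands carries $\bdry D$ once across that band. All these half twists have the same handedness, so consecutive passages lie on opposite sides of $F$. Thus $\bdry D$ crosses $\bdry F\times[-1,1]$ in $|p|+|q|=2|s_3|$ vertical arcs, which we call {\em segments}. They are separated by arcs we call {\em gaps}, lying alternately in $F\times\{1\}$ and $F\times\{-1\}$. Each gap is a cocore of the $i$th band for $i=1$ or $2$, and it closes up in $T^\pm$ to a curve of slope $x_i^\pm$.

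\begin{lem}\label{lem:surface}
Let $F=F(p,q,r;C)$ with $pq>0$, and let $h$ be as in Lemma~\ref{lem:curves}. Then for some knot $C'$ there is an isotopy of $F'$ to $F(p,q,r;C')$ that takes each $x_i'$ to $x_i$.
\end{lem}

\begin{proof}
Join the segments of $\bdry D$ in oppositely oriented pairs by $|s_3|$ disjoint rectangles in $H$. This gives a connected surface in $Q$, dual to $\zeta_{x_3}$, with Euler characteristic $1-|s_3|$. By Lemma~\ref{lem:curves}, the curve $x_3'$ has framing $s_3\neq0$ and $\zeta_{x_3'}$ has norm at most $|s_3|-1$ on $Q'$. By Lemma~\ref{lem:curves} and (U), $x_3'$ is unknotted.

The slopes $x_1',x_2',x_3'$ meet pairwise once, so they are the cycles of a theta graph spine $\Gamma'$ of $F'$. By Lemma~\ref{lem:disk}, $x_3'$ bounds a disk whose interior misses $\Gamma'$. A regular neighborhood of this disk is a ball that meets $\Gamma'$ in a planar piece, and the complementary ball meets $\Gamma'$ in an arc of the third edge. Hence $\Gamma'$ is a planar theta graph with some knot $C'$ tied in its third edge.

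A circle through three marked points of a $2$--sphere is unique up to isotopy. So two thickenings of one theta graph may be made to agree near its vertices. They then differ by some number $n_i$ of half twists along each edge $e_i$, which changes the framing of $x_i$ by $(n_j+n_k)/2$ for $\{i,j,k\}=\{1,2,3\}$. By Lemma~\ref{lem:curves}, $F'$ and $F(p,q,r;C')$ give the three cycles the same framings. Hence all the $n_i$ are zero.
\end{proof}

To apply Lemma~\ref{lem:surface} we must know the nonseparating tori in $Z$. Call a torus in $Q$ {\em level} if it separates $T^+$ from $T^-$. Level tori are nonseparating in $Z$, so they are incompressible.

\begin{lem}\label{lem:level}
If every level torus in $Q$ is boundary parallel, then every nonseparating torus in $Z$ is isotopic to $\widehat F$.
\end{lem}

\begin{proof}
Isotope a nonseparating torus $T$ to meet $\widehat F$ minimally. If the two are disjoint, then $T$ is level and we are done. Otherwise $T\cap Q$ consists of incompressible annuli, none of them boundary parallel. As $[T]=\pm[\widehat F]$, every loop in $T$ has algebraic intersection zero with $\widehat F$. So among these annuli there is one, $A^+$, with both ends on $T^+$ and another, $A^-$, with both ends on $T^-$. Since closed surfaces in $Q$ separate, one boundary component of a regular neighborhood of $T^+\cup A^+$ is a level torus with $A^+$ on one side and $A^-$ on the other. In $T^2\times I$, an incompressible annulus with both ends on one boundary component is boundary parallel. Hence neither side of this level torus is a product, a contradiction.
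\end{proof}

\begin{lem}\label{lem:pretzel}
If $F=F(p,q,r)$ with $|p|,|q|,|r|\geq3$, then every level torus in $Q$ is boundary parallel.
\end{lem}

\begin{proof}
Order the parameters so that $pq>0$. Here $X$ is a handlebody, and the faces bounded by $x_2$ and $x_3$ form a complete disk system. The curve $x_1^\pm$ crosses the latter only along the second band, $(|q|-1)/2$ or $(|q|+1)/2$ times in one direction. It crosses the former only along the third band, $(|r|-1)/2$ or $(|r|+1)/2$ times in one direction. So in the dual basis $g_1,g_2$ of the free group $\pi_1(X)$ it is conjugate to $g_1^ug_2^v$ with $u,v\neq0$. Such a word is not a proper power. By symmetry, none of the curves $x_i^\pm$ is a proper power in $\pi_1(X)$.

Suppose $T$ is a level torus that is not boundary parallel. Isotope it to meet $H$ in as few horizontal disks as possible, say $k$, and then to meet $D$ minimally. Since $T$ is incompressible and $Q$ is irreducible, $T\cap D$ consists of arcs. Each segment of $\bdry D$ contains $k$ of their endpoints. The cocore $\tau$ of $H$ is cut by $T$ into subarcs $\tau_0,\dots,\tau_k$, numbered from $T^+$ to $T^-$. No arc of $T\cap D$ joins adjacent endpoints of one segment, for the disk it cuts from $D$ would guide an isotopy of $T$ that lowers $k$ by two.

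Define the {\em family} of a gap to be the longest sequence of arcs $\gamma_1,\dots,\gamma_j$ of $T\cap D$, with $0\leq j\leq k$, in which $\gamma_i$ joins the $i$th endpoints on the two sides of the gap. We claim that in some segment, every endpoint belongs to the family of one of the two neighboring gaps. If not, delete all the families, so that each segment keeps a nonempty block of consecutive endpoints. An outermost remaining arc joins endpoints that are consecutive among those remaining. These do not lie in one segment, by the previous paragraph. So they lie on the two sides of a single gap, and the arc extends the family of that gap. This contradiction proves the claim.

Let the two families beside such a segment have sizes $a$ and $b$, where $a+b=k$ and the first belongs to the gap in $T^+$. If $a>0$, take the subdisk of $D$ cut off by $\gamma_a$ and attach a rectangle in $H$ containing $\tau_0\cup\dots\cup\tau_{a-1}$. This gives an annulus $A^+$ running from $T^+$ to $T$. Likewise, if $b>0$, the second family gives an annulus $A^-$ running from $T^-$ to $T$ and containing $\tau_{a+1}\cup\dots\cup\tau_k$. These annuli are disjoint and they meet $T$ in core curves. A parallel copy of $A^\pm$ misses $\tau$ and ends on $T^\pm$ in one of the curves $x_i^\pm$. In particular the annuli are incompressible.

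Let $W$ be the side of $T$ that does not contain $\tau_a$. The annuli $(A^+\cup A^-)\cap W$ contain $\tau\cap W$, so they meet both components of $\bdry W$. Remove a neighborhood of them from $W$, and let $U$ be any of the resulting pieces. Then $U$ is irreducible, bounded by tori, and $\pi_1$--injective in $Q$. It lies in $Q\setminus\tau$, which deformation retracts to $X$. So $\pi_1(U)$ is free, and $U$ is a solid torus. The cores of the cutting annuli in $\bdry U$ are essential, and they are homotopic in $Q\setminus\tau$ to curves $x_i^\pm$. They are not proper powers, so they are longitudes of $U$.

As this holds for every piece, $W$ is a circle bundle over a compact surface with two boundary components. That surface is planar, because every closed surface in $Q$ separates. Hence $W\cong T^2\times I$ and $T$ is boundary parallel, a contradiction.
\end{proof}

\begin{proof}[Proof of (1)]
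Let $J=P(p,q,r)$ and let $h\colon S^3_0(J)\to S^3_0(J')$ be an orientation preserving homeomorphism. By (G), $J$ and $J'$ have the same genus, so we may assume both have genus one. Choose a genus one Seifert surface $F'$ for $J'$ and set $T=h^{-1}(\widehat F')$.

If $|p|,|q|,|r|\geq3$, then by Lemmas~\ref{lem:level} and~\ref{lem:pretzel} the torus $T$ is isotopic to $\widehat F$ for $F=F(p,q,r)$. Otherwise $J$ is a two-bridge knot. Isotope $T$ to meet the surgery solid torus in as few meridian disks as possible. Their number is odd, and the rest of $T$ is essential in the exterior of $J$. By (B), $T$ is isotopic to $\widehat F$ for a Seifert surface $F$ of $J$ that is a plumbing of two unknotted annuli. The cores of these annuli bound disks on opposite sides of the plumbing sphere, so $F$ has a planar theta graph spine. As in the proof of Lemma~\ref{lem:surface}, $F$ is then obtained from the planar thickening by half twists. Their numbers are odd because $F$ is a once-punctured torus.

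In either case, after renaming the parameters and isotoping $h$, we have $J=\bdry F$ and $h(\widehat F)=\widehat F'$, where $F=F(p,q,r)$. Two of the three parameters have the same sign, so we may take $pq>0$. By Lemma~\ref{lem:surface}, $F'$ is isotopic to $F(p,q,r;C')$, where $C'$ is the knot type of $x_1'$. Since $x_1$ is unknotted, Lemma~\ref{lem:curves} and (U) show that $x_1'$ is unknotted. Therefore $F'$ is isotopic to $F$, and $J'$ is isotopic to $J$.
\end{proof}

\begin{proof}[Proof of (2)]
Write $J=\bdry F$ with $F=F(p,q,r;C)$, where $p=q=\pm1$ and $s_1=t$. Now $\bdry D$ has just two segments. Joining them by a rectangle gives an annulus $A\subset Q$ from $T^+$ to $T^-$, one of whose ends has slope $x_1^+$ or $x_1^-$. Cutting $Q$ along $A$ gives the same manifold as cutting $X$ along $D$, namely the exterior $E(C)$ of $x_1$. So $Q=E(C)\cup M$, where $M$ is a regular neighborhood of $T^+\cup A\cup T^-$. This $M$ is the product of a pair of pants with a circle, and its fibers have slope $t$ on $\bdry E(C)$.

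Isotope a level torus to meet $\bdry E(C)$ minimally. If it still meets $\bdry E(C)$, then it consists of essential annuli in $M$ and in $E(C)$. Those in $M$ are vertical, so those in $E(C)$ have slope $t$. They are then cabling annuli, which we have excluded. So the torus lies in $M$, and it is parallel to $T^+$ or $T^-$.

Let $h\colon S^3_0(J)\to S^3_0(J')$ be an orientation preserving homeomorphism. By (G), $J'$ has a genus one Seifert surface $F'$. By Lemma~\ref{lem:level} we may assume $h(\widehat F)=\widehat F'$. By Lemma~\ref{lem:surface}, $F'$ is isotopic to $F(p,q,r;C')$ for some knot $C'$.

It remains to see that $C'=C$. One pushoff of $x_1$ crosses $D$ once, and the other, $x_1^\epsilon$, misses $D$. Thus $\epsilon$ is the sign for which $\lk(x_1^\epsilon,x_3)=0$. By Lemma~\ref{lem:curves}, the same sign serves for $F'$. Since $s_3=\pm1$, the surgeries on $x_3$ and on $x_3'$ both give $S^3$. They leave the knot types of $x_1^\epsilon$ and $(x_1')^\epsilon$ unchanged, because these curves miss disks bounded by the surgery curves. Lemma~\ref{lem:curves} with $c=x_3$ then provides an orientation preserving homeomorphism of $S^3$ taking $C$ to $C'$. Hence $J'$ is isotopic to $J$.
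\end{proof}

The doubles excluded in (2) are those for which $Q$ has further level tori, and we do not decide their case. Nor do we decide whether $0$ characterizes every knot of genus one. Lemma~\ref{lem:curves} does constrain any counterexample: whenever the homeomorphism matches the capped off Seifert surfaces, every pair of corresponding curves on them must share a surgery.

\end{document}
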